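# Hardt's genus-one soap film exists on elongated tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini, Paolini and Pasquarelli found a genus-one surface that spans a very elongated tetrahedron and has less area than the conelike film. Their surface is not in equilibrium. We construct an embedded surface of the same topology that obeys Plateau's laws and has less area than every conelike set, and we lower the required elongation from 16 to 6. This film is unstable. On the regular tetrahedron, no such film exists with the expected mirror symmetries. We also disprove their non-wetting conjecture.

## 1. Introduction

Let $W_h$ be the tetrahedron with vertices $(h,\pm1,0)$ and $(-h,0,\pm1)$:
$$W_h=\Big\{|y|\le \frac{h+x}{2h},\quad |z|\le\frac{h-x}{2h}\Big\}.$$
It is regular for $h=1/\sqrt2$. Its *frame* is the union of its edges. We call the two edges in the planes $x=\pm h$ *short* and the other four *long*. The long edges form a skew quadrilateral.

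A *soap film* on $W_h$ is a compact set $\Sigma\subset W_h$ of finite area whose intersection with $\partial W_h$ is the frame and which obeys Plateau's laws. This means that near each interior point it is one of the following:

- a smooth minimal surface;
- three minimal sheets meeting at $120^\circ$ along a *triple curve*;
- six minimal sheets meeting as in the regular tetrahedral cone (a *T-point*).

Along each open edge we require a single sheet. Sheets are $C^1$ up to their boundaries, except possibly at the four vertices. Small pieces of sheets and of triple junctions minimize area [LM2].

A compact set $K\subset W_h$ is *conelike* if it meets every path that joins two different open faces through the interior of $W_h$.

Around 1988, R. Hardt proposed a film that is not conelike; see [LM1, Fig. 1.1.1] and [BPP, Fig. 1]. It consists of an embedded surface of genus one bounded by the long edges, together with two discs called *fins*. Each fin is bounded by a short edge and a triple curve. There are no other singularities, and two tunnels join the faces in pairs. We call such a set a *Hardt surface*.

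### Previous results

- Lawlor and Morgan [LM1] proved that the cone has least area among conelike sets in the regular tetrahedron.
- Huff [H1] constructed conelike films on a family of tetrahedra. He recorded Morgan's conjecture that Hardt's film exists on the regular one. In [H2] he realized Hardt's topology by an immersed film on a frame modified by zigzags.
- Bellettini, Paolini and Pasquarelli [BPP, Theorem 6.2] built a Hardt surface with less area than the conelike film for large $h$, with $h=16$ as an explicit value. It does not obey Plateau's laws. To obtain a real film they minimized area in a triple cover with two auxiliary wires, and conjectured that the minimizers avoid those wires [BPP, Conjecture 7.3].
- Building on Liang [Li], Caselli and Lihn [CL, Theorem A] recently proved a uniqueness theorem on the regular tetrahedron. A set that is a $C^1$ copy of the cone near the boundary, and minimizes area under all compactly supported Lipschitz deformations, is the cone. This does not cover films that only obey Plateau's laws.

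To my knowledge, no Hardt surface was known to be a soap film on any tetrahedron.

### New results

**Theorem 1.** *For every $h\ge6$ there is a soap film $\Sigma_h$ on $W_h$ that is a Hardt surface and has all eight symmetries of $W_h$. For every conelike set $K$,*
$$\mathcal H^2(\Sigma_h)<3h+\sqrt{3h^2+3}\le\mathcal H^2(K).$$
*The film is unstable: some variation compactly supported in its smooth part has negative second variation of area.*

Since Hardt films can exist without minimizing area, excluding them requires an argument that uses only equilibrium.

**Theorem 2.** *Let $\Sigma$ be a soap film on the regular tetrahedron, invariant under $y\mapsto-y$ and $z\mapsto-z$. Suppose that $\Sigma$ meets every loop that links the quadrilateral of long edges once. Then $\Sigma$ is the cone.*

Every Hardt surface satisfies the linking hypothesis. Thus the conjectured film does not exist on the regular tetrahedron in its proposed symmetric form.

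**Theorem 3.** *Fix $0<s<2-\sqrt3$. For all large $h$, the closure of every minimizing film in the covering problem of* [BPP]*, with wires at $x=\pm sh$, meets the wires. In particular,* [BPP, Conjecture 7.3] *is false.*

I do not claim that 6 is optimal; the simulations in [BPP] suggest that the area comparison changes sign near $h=4$. Theorem 2 leaves asymmetric films open.

The construction adapts the Courant–Shiffman–Marx method for polygonal boundaries [Co, Ma] to a free boundary with contact angle $60^\circ$. The circles that bound the Gauss image are used as in [H1].

## 2. A lower bound for conelike sets

**Proposition 4.** *If $h\ge1/\sqrt2$ and $K$ is conelike, then $\mathcal H^2(K)\ge3h+\sqrt{3h^2+3}$.*

*Proof.* We use a paired calibration [LM1], with nonconstant fields as in [Br]. Set
$$a=\frac{\sqrt3}{2\sqrt{1+h^2}},\qquad c=\frac{ha}2-\frac14\ge0,\qquad
w=\begin{cases}\operatorname{sgn}(y)\,e_y,&|y|>|z|,\\-\operatorname{sgn}(z)\,e_z,&|z|>|y|.\end{cases}$$
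The normal component of $w$ is continuous across the planes $y=\pm z$, so $\operatorname{div}w=0$.

To the faces $A_\pm=\{\pm z=\frac{h-x}{2h}\}$ and $B_\pm=\{\pm y=\frac{h+x}{2h}\}$ assign the divergence-free fields
$$v_{A_\pm}=ae_x\pm\tfrac12e_z-cw,\qquad v_{B_\pm}=\pm\tfrac12e_y+cw.$$
Any two of them differ by a vector of length at most 1, because $a^2+(\frac12+2c)^2+\frac14=1$.

Assume $\mathcal H^2(K)<\infty$. Each component of $\operatorname{int}W_h\setminus K$ is adjacent to $F\setminus K$ for at most one open face $F$. Label the component by that face, or arbitrarily if there is none. Label points outside $W_h$ by radial projection onto the faces.

This gives a partition of space into four sets of locally finite perimeter. Up to null sets, their interfaces in $W_h$ lie in $K$. Apply the divergence theorem to each set, intersected with $\lambda W_h$, and a mollification of its field. Sum the results, let $\lambda\downarrow1$, and remove the mollification. With $\nu_F$ the outer normal, we obtain
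$$\mathcal H^2(K)\ge\sum_F\int_Fv_F\cdot\nu_F.$$

The term $ae_x$ contributes $2a$. Each of the four terms $\pm\frac12e_z$, $\pm\frac12e_y$ contributes $h$. The flux of $w$ is $h\int_{-1}^1(1-|t|)\,dt=h$ through each $B_\pm$, and $-h$ through each $A_\pm$. The sum is therefore
$$2a+4h+4ch=3h+2a(1+h^2)=3h+\sqrt{3h^2+3}.\qquad\square$$

## 3. A quadratic problem on rectangles

In Sections 3–5 we assume $h\ge6$. We first construct the part of the main sheet in the octant $x,y,z\ge0$. Put
$$O=(0,0,0),\quad M=(0,\tfrac12,\tfrac12),\quad V=(h,1,0),\quad \Lambda=\tfrac18\sqrt{3h^2+3}.$$
The point $M$ is the midpoint of a long edge, and $OM\perp MV$.

Let $R=[0,m]\times[0,1]$, with coordinate $\zeta=\xi+i\eta$. Call a map $X=(x,y,z)\in H^1(R;\mathbb R^3)$ *admissible* if its traces satisfy the constraints in the following table. The last column defines four circles in $S^2$.

| Side | Constraint | Circle |
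|---|---|---|
| bottom | plane $y=0$ | $C_b:\ n_y=0$ |
| right | plane $z=0$ | $C_r:\ n_z=\frac12$ |
| top | the full line $MV$ | $C_t:\ 2hn_x+n_y-n_z=0$ |
| left | the full line $OM$ | $C_l:\ n_y+n_z=0$ |

The circles of adjacent sides cross transversally.

Write $N=X_\xi\times X_\eta$ and define
$$E(X)=\frac12\int_R|\nabla X|^2-\frac12\int_RN_z.$$
Since $|N|\le\frac12|\nabla X|^2$,
$$E(X)\ge\frac14\int_R|\nabla X|^2,\qquad E(X)\ge\int_R\Big(|N|-\frac12N_z\Big).\tag{1}$$
The second inequality is an equality for conformal maps.

No nonzero constant satisfies the homogeneous constraints. Hence the quadratic form $E$ is coercive and has a unique admissible minimizer $X_m$. Set $\Theta(m)=E(X_m)$. Rescaling $\xi$ preserves $\int N_z$, so (1) shows that $\Theta$ is continuous.

### Regularity

Write $X=X_m$ and $\Phi=X_\xi-iX_\eta$. Dot products on $\mathbb C^3$ are bilinear.

**Lemma 5.** *The map $X$ is harmonic in the interior and continuous on $R$. It extends analytically across the open sides and across the corners $m$ and $i$. Across the bottom it extends by reflection in $y=0$. Across the top and the left side it extends by half-turns about the corresponding lines. On the right side,*
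$$x_\xi=\tfrac12y_\eta,\qquad y_\xi=-\tfrac12x_\eta,\qquad z=0.\tag{2}$$
*At each corner $\zeta_0$ there are a real number $\beta>-1$ and a vector $c\ne0$ such that*
$$\Phi=(\zeta-\zeta_0)^\beta(c+o(1)),\qquad \Phi'=O(|\zeta-\zeta_0|^{\beta-1}).\tag{3}$$

*Proof.* Interior variations do not change $\int N_z=\int dx\wedge dy$. So $X$ is harmonic and $\Phi$ is holomorphic.

The constraints on the bottom, top and left project to lines in the $xy$-plane. The Jacobian therefore contributes no boundary term on those sides. In suitable orthonormal coordinates, each component of $X$ is constant there or satisfies a Neumann condition. This gives the stated reflections.

Let $X^*$ be the harmonic conjugate of $X$. For $\varphi$ supported near a point of the open right side, minimality gives
$$\int d\varphi\wedge d(x^*-\tfrac12y)=\int d\varphi\wedge d(y^*+\tfrac12x)=0.$$
So $x^*-\frac12y$, $y^*+\frac12x$ and $z$ are constant on that side. They are the imaginary parts of three independent complex linear combinations of the components of $X+iX^*$. Schwarz reflection gives the analytic extension, and differentiation gives (2).

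On each side, these boundary conditions say that $\Phi$ lies in a real subspace $U$ with $\mathbb C^3=U\oplus iU$. In every case they imply $X_\xi\cdot X_\eta=0$, so the dot product is real on $U$. The antilinear involution $\kappa$ that fixes $U$ therefore satisfies $\kappa u\cdot\kappa v=\overline{u\cdot v}$.

Identify a null line $\mathbb C(u-iv)$, where $u,v\in\mathbb R^3$, with the unit vector along $u\times v$. Then $\kappa$ acts on $S^2$ anticonformally. Its fixed points are the null lines spanned by vectors of $U$, and these form the circle listed in the table. So $\kappa$ acts as the inversion in that circle.

At a corner the two circles cross, so the product $\kappa_2\kappa_1\in O(3,\mathbb C)$ acts as an elliptic Möbius transformation. Since $O(3,\mathbb C)/\{\pm1\}$ is the Möbius group, $\kappa_2\kappa_1$ is conjugate to plus or minus a rotation. In particular, it is diagonalizable with eigenvalues of modulus one.

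Repeated reflection continues $\Phi$ around the corner. Turning through the angle $\pi$ multiplies it by $\kappa_2\kappa_1$. In an eigenbasis, each component of $\Phi$ is thus a real power of $\zeta-\zeta_0$ times a Laurent series. Because $\Phi\in L^2$, every exponent that occurs exceeds $-1$. This proves (3), and the continuity of $X$ and $X^*$.

At the corner $i$ the two half-turns commute. So $X$ extends to a bounded harmonic map on a punctured neighbourhood, and the singularity is removable. At the corner $m$, first reflect across the bottom. The three harmonic functions above are then constant on the whole doubled right side, and we reflect again. $\square$

The corners $0,m,m+i,i$ are mapped to $O$, a point $P$ on the $x$-axis, $V$ and $M$, respectively. We name the corners by these images. By (3), the boundary curve has finite length.

### Choosing the rectangle

**Lemma 6.** *We have $\liminf\Theta(m)\ge\Lambda$ both as $m\to0$ and as $m\to\infty$.*

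*Proof.* We may assume $\Theta(m)\le\Lambda$, so that $\int|\nabla X|^2\le4\Lambda$.

Let $m\to0$. Some horizontal segment across $R$ has an image of length at most $\sqrt{4\Lambda m}$. This image joins the line $OM$ to the plane $z=0$, so it shrinks to $O$. On the part $R'$ of $R$ above the segment, Stokes' theorem gives
$$\int_{R'}N_x=-\oint z\,dy\to\frac14,\qquad \int_{R'}N_y=\oint z\,dx\to-\frac h4.$$
The claim follows from (1) and the inequality $|N|-\frac12N_z\ge\frac{\sqrt3}2(N_x^2+N_y^2)^{1/2}$.

Let $m\to\infty$. Some vertical segment has an image of length at most $\sqrt{4\Lambda/m}$. This image joins the plane $y=0$ to the line $MV$, so it shrinks to $(-h,0,1)$. The function $g=\min(|y|,|z|)$ is 1-Lipschitz and vanishes on both planes. Stokes' theorem on the part of $R$ to the right of the segment gives
$$\int_R|N|\ge\Big|\oint g\,dx\Big|\to\frac h2.$$
By (1), $\Theta(m)\ge h/4-o(1)$. Finally, $h/4>\Lambda$. $\square$

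**Lemma 7.** *We have $\inf\Theta<\Lambda$.*

*Proof.* Consider the points
$$\begin{aligned}
p_0&=(0,0,0),&p_1&=(7,0,12),&p_2&=(32,0,15),&p_3&=(56,0,9),\\
p_4&=(65,0,0),&p_5&=(71,11,0),&p_6&=(95,20,0),&p_7&=(240,40,0),\\
p_8&=(60,25,15),&p_9&=(12,21,19),&p_{10}&=(0,20,20),&p_{11}&=(0,11,11).
\end{aligned}$$
The following ten triangles form a disc bounded by the polygon $p_0p_1\cdots p_{11}$. In the table, $\mathbf N=(p_j-p_i)\times(p_k-p_i)$.

| $(i,j,k)$ | $\mathbf N$ | Upper bound for $\lvert\mathbf N\rvert$ |
|---|---|---|
| (0, 1, 11) | (−132, −77, 77) | 172 |
| (1, 9, 11) | (−98, −44, 202) | 229 |
| (9, 10, 11) | (18, −108, 108) | 154 |
| (1, 2, 9) | (−63, −160, 525) | 553 |
| (2, 8, 9) | (100, −112, 1088) | 1099 |
| (2, 3, 8) | (150, −168, 600) | 641 |
| (3, 4, 5) | (99, −54, 99) | 151 |
| (3, 5, 8) | (291, −126, 331) | 459 |
| (5, 6, 8) | (135, −360, 435) | 581 |
| (6, 7, 8) | (300, −2175, 1425) | 2618 |
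| Sum | (800, −3384, 4890) | 6657 |

Let $\lambda=h/6$ and apply the map $(x,y,z)\mapsto(\lambda x,y,z)/40$. The boundary arcs between $p_0,p_4,p_7,p_{10}$ then satisfy the bottom, right, top and left constraints.

Parametrize the disc conformally by a rectangle whose corners go to these four points. This gives an admissible map. By the equality case of (1),
$$8\inf\Theta\le\frac\lambda{400}\,\phi(\lambda^{-2}),\qquad
\phi(t)=\sum\Big(\sqrt{t\mathbf N_x^2+\mathbf N_y^2+\mathbf N_z^2}-\tfrac12\mathbf N_z\Big).$$
It remains to show that $\phi(t)<400\sqrt{108+3t}$ for $0<t\le1$. At $t=1$,
$$\phi(1)\le6657-2445=4212<400\sqrt{111}.$$
On $(0,1]$, the eighth triangle alone gives $\phi'\ge291^2/918>92$. The derivative of $400\sqrt{108+3t}$ is less than 58. So the inequality holds on all of $(0,1]$. $\square$

By Lemmas 6 and 7, $\Theta$ attains its minimum at some $m\in(0,\infty)$. Fix this $m$ and the map $X=X_m$.

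**Lemma 8.** *The map $X$ is conformal.*

*Proof.* The function $\Phi\cdot\Phi$ is real on the sides. By reflection it extends to a doubly periodic function that is even about each corner. By (3), a pole at a corner has order less than two, so evenness excludes it. Hence $\Phi\cdot\Phi$ is a real constant.

Rescaling $\xi$ cannot decrease $E$. Therefore $\int(|X_\xi|^2-|X_\eta|^2)=0$, and the constant is zero. $\square$

## 4. The surface is a graph

The admissible class did not confine $X$ to the tetrahedron or exclude self-intersections. We now prove both properties.

Let $\widehat R=[0,m]\times[-1,1]$ be the double of $R$ across the bottom. Let $M',V'$ be the mirror images of $M,V$. Apart from the right side, the boundary of $\widehat R$ consists of four *straight arcs*, mapped into the lines $V'M'$, $M'O$, $OM$ and $MV$. These five points are not coplanar, so no nonconstant affine function is constant on $X(\widehat R)$.

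### Step 1. Maximum principles

The function $z$ has no extremum on an open straight arc. At such a point the tangential derivative of $X$ would vanish, because the line is not horizontal. Conformality would give $\nabla X=0$, contrary to Hopf's lemma.

Hence $0\le z\le\frac12$, with strict inequalities inside $\widehat R$ and on the open straight arcs. By Hopf's lemma, $z_\xi<0$ on the open right side of $\widehat R$. So there are no branch points on that side, and (2) gives
$$z_\xi=-\tfrac{\sqrt3}2|X_\eta|,\qquad |(x_\xi,y_\xi)|=\tfrac12|X_\eta|.\tag{4}$$

If $f=z+\alpha_1x+\alpha_2y$ with $\alpha_1^2+\alpha_2^2\le3$, then (4) gives $f_\xi\le0$ on the right side. Hopf's lemma yields:

> **(MP)** Such an $f$ has no local maximum inside $\widehat R$ or on its open right side.

### Step 2. The straight arcs are traversed monotonically

Let $Q=\Phi'\cdot\Phi'$. Away from branch points, $Q=(n\cdot\Phi')^2$, where $n=N/|N|$. Since $X$ is not planar, $Q\not\equiv0$.

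On each side of $R$, the vector $\Phi'$ lies in $U$ or in $iU$, so $Q$ is real. Thus $Q$ extends to an elliptic function with periods $2m$ and $2i$, even about the corners. By Lemma 5, it is regular at $P$ and $M$ and has at most double poles at $O$ and $V$. It therefore has at most four zeros on the period torus.

Suppose $\Phi=(\zeta-\zeta_1)^k\Psi$. Since $\Psi\cdot\Psi=\Psi\cdot\Psi'=0$, the function $Q$ vanishes to order at least $2k$ at $\zeta_1$. A point of an open side has two copies on the torus. So the open sides of $R$ contain at most one zero of $\Phi$, and such a zero is simple.

If it lay on the left or top side, the tangential derivative of $z$ would change sign exactly once on that side. This is impossible, since $z$ runs between its extreme values $0$ and $\frac12$. Hence $X$ maps the open straight arcs regularly and monotonically onto the open edges of the polygon $V'M'OMV$.

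### Step 3. Omitted normals

We use Radó's argument. Each of the functions $f=z\pm\frac43y$ is strictly monotone along the polygon. By (MP), every component of $\{f>c\}\subset\widehat R$ meets the polygonal part of the boundary. Thus $\{f>c\}$ is connected for every $c$.

Suppose $f$ has an interior critical point with value $c$. Near that point there are at least four sectors on which $f-c$ alternates in sign. Join two positive sectors within $\{f>c\}$. This gives a Jordan curve on which $f\ge c$ and which encloses a negative sector, contradicting the minimum principle.

Hence there are no branch points inside $\widehat R$, and there
$$n\ne(0,\pm\tfrac45,\pm\tfrac35)\quad\text{for all choices of signs}.\tag{5}$$
The normal depends only on the line $\mathbb C\Phi$. By (3), it is therefore continuous on all of $R$. It maps each side into the circle of that side.

### Step 4. The normals at the corners

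On $R$, the function $z-y$ is positive on the open bottom. It is nonpositive on the left side, on the top, and at $P$. By (MP), its maximum lies on the open bottom.

Along the bottom, $X_\eta=(0,y_\eta,0)\ne0$. Hopf's lemma at the maximum shows that $y_\eta>0$ there, and hence along the whole bottom. So on the bottom
$$n=(-z_\xi,0,x_\xi)/|X_\xi|.\tag{6}$$
By (4), $n(P)=(\frac{\sqrt3}2,0,\frac12)$. Also $n(O)\in C_b\cap C_l=\{\pm e_x\}$. Since $z_\xi>0$ at bottom points arbitrarily close to $O$, we get $n(O)=-e_x$.

By (MP), $z+\frac x{2h}\le\frac12$, with equality on the top. There, Hopf's lemma gives $x_\eta+2hz_\eta>0$. On the top, $X_\xi$ is a positive multiple of $(2h,1,-1)$, so
$$N_y=z_\xi x_\eta-x_\xi z_\eta<0.\tag{7}$$
It follows that $n(M)=(1,-h,h)/\sqrt{1+2h^2}$, and that $n(V)$ is the unique point of $C_r\cap C_t$ with $n_y<0$. Both points have $n_x>0$ and $n_z\ge\frac12$.

### Step 5. The Gauss image

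Let $\mathcal C$ be the closed curve formed by the following four arcs:

- the arc of $C_b$ from $-e_x$ through $e_z$ to $n(P)$;
- the shorter arc of $C_r$ from $n(P)$ to $n(V)$;
- the shorter arc of $C_t$ from $n(V)$ to $n(M)$;
- the shorter arc of $C_l$ from $n(M)$ to $-e_x$.

This curve misses the connected open set
$$\{n_y>0\}\cup\{n_z<0\}\cup\{n_x>0,\ n_z<\tfrac12\}.\tag{8}$$
Let $\Omega$ be the component of $S^2\setminus\mathcal C$ that contains (8).

For $p$ outside the four circles, let $d(p)\ge0$ be the number of preimages of $p$ under $n:R\to S^2$, counted with multiplicity. The Gauss map is anticonformal, so $-d$ is its degree. The jumps of $d$ are therefore determined by the boundary cycle $n(\partial R)$.

This cycle differs from $\mathcal C$ by integer multiples of the full circles. By (7), the multiple of $C_t$ is zero. So there are integers $k_0,k_b,k_r,k_l$ such that, on $\Omega$ outside the circles,
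$$d=k_0+k_b\mathbf 1_{\{n_y<0\}}+k_r\mathbf 1_{\{n_z>1/2\}}+k_l\mathbf 1_{\{n_y+n_z>0\}}.$$
By (5), $d$ vanishes at $(0,\frac45,\frac35)$, $(0,\frac45,-\frac35)$ and $(0,-\frac45,-\frac35)$. These points lie in (8), so
$$k_0+k_r+k_l=k_0+k_l=k_0+k_b=0.$$
The circles $C_b$ and $C_l$ cross at $e_x\in\Omega$. Near that point, $d$ takes both of the values $k_0$ and $k_0+k_b+k_l=-k_0$. Since $d\ge0$, all four integers vanish.

The Gauss map is open in the interior and continuous on $R$. It therefore omits $\Omega$, and
$$n_z>0\ \text{ inside }R,\qquad n_z\ge0\ \text{ on }\partial R.\tag{9}$$

The points of $C_r$ just beyond either end of the second arc are not on $\mathcal C$ and are limits of points of (8). So they belong to $\Omega$. By connectedness, $n$ maps the right side onto that arc. Comparing with the endpoint $n(V)$ gives
$$n_x>0,\qquad n_y\le0,\qquad 2hn_x+n_y\ge\tfrac12\qquad\text{on the right side}.\tag{10}$$

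### Step 6. Projection to the $xy$-plane

By (6), (9) and analyticity, $x$ strictly increases along the bottom. Thus $P=(x_P,0,0)$ with $x_P>0$.

On the right side, (2) and (4) show that $X_\eta$ is a positive multiple of $(-n_y,n_x,0)$. By (10) and analyticity, the functions $x$, $y$ and $2hy-x$ strictly increase along this side. Their final values are $h$, $1$ and $h$.

So $(x,y)$ maps $\partial R$ injectively onto a Jordan curve in the trapezoid
$$\Delta=\{0\le x\le h,\ 0\le y\le(h+x)/2h\}.$$
Let $D$ be the domain that this curve bounds. The Jacobian of $(x,y)$ is positive inside $R$. By degree theory and openness, $(x,y)$ maps the interior of $R$ diffeomorphically onto $D$.

Hence $\Gamma=X(R)$ is a graph over $\overline D$. It lies in $W_h\cap\{x,y,z\ge0\}$ and meets $\partial W_h$ exactly in the segment $MV$.

## 5. Proof of Theorem 1

**Assembly.** The symmetry group of $W_h$ is generated by $y\mapsto-y$, $z\mapsto-z$ and the half-turn $(x,y,z)\mapsto(-x,z,y)$ about $OM$. It permutes the eight octants simply transitively.

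Let $\Sigma_h$ be the union of the eight images of $\Gamma$ and the four images of the half-fin $\overline{\Delta\setminus\overline D}\times\{0\}$. By Section 4, these pieces meet only along corresponding boundary arcs and corners. By Lemma 5, the copies of $\Gamma$ join analytically along their left and bottom sides.

Around $O$ the eight copies form a conformal harmonic map of a disc; the singularity at the centre is removable. Its tangent plane is $x=0$. Along a small circle, the projection $(y,z)$ turns through $\pi/4$ in each copy. It therefore winds once in total, so $O$ is not a branch point.

Suppose $\Phi$ vanishes to order $k$ at $M$. Then $\Gamma$ is asymptotic there to a sector of angle $(k+1)\pi/2$ in the nonhorizontal plane $OMV$. Since $z\le\frac12$, this angle is at most $\pi$. The sides of the sector are perpendicular, so $k=0$.

Along the right side, let $\nu$ be the outer unit normal of $D$. By (2) and (4), the outer conormals of $\Gamma$, of its mirror image, and of the fin are
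$$(\tfrac12\nu,-\tfrac{\sqrt3}2),\qquad(\tfrac12\nu,\tfrac{\sqrt3}2),\qquad(-\nu,0).$$
The three sheets meet at $120^\circ$ along a regular analytic curve, including at $P$. Thus $\Sigma_h$ is a soap film with two triple curves and no other singularities.

**Topology.** The copies of $\Gamma$ form a surface bounded by the quadrilateral of long edges. It has 8 faces, 20 edges and 11 vertices, so its Euler characteristic is $-1$. It is properly embedded in a ball, hence orientable, and so it has genus one.

The lines $\{x=x_P/2,\ z=0\}$ and $\{x=-x_P/2,\ y=0\}$ miss $\Sigma_h$. They pass through the two tunnels. So $\Sigma_h$ is a Hardt surface.

**Area.** We have $|\Delta|=3h/4$ and $E(X)=\mathcal H^2(\Gamma)-\frac12|D|$. Hence
$$\mathcal H^2(\Sigma_h)=8\mathcal H^2(\Gamma)+4\big(\tfrac{3h}4-|D|\big)=3h+8\min\Theta<3h+\sqrt{3h^2+3}.$$
Proposition 4 gives the second inequality of the theorem.

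**Instability.** We use Schwarz's classical argument. Glue the eight copies of $\Gamma$ along their left and bottom sides only. The result is a minimal disc with a continuous normal, and $n_x$ is even under each of the reflections.

By (7), (9), (10) and the equation of $C_t$, we have $n_x>0$ on the boundary of this disc. Since $n_x(O)=-1$, the function $f=\min(n_x,0)$ is nonzero and compactly supported.

The function $n_x$ solves the Jacobi equation, so the second variation vanishes on $f$. If the disc were stable, $f$ would minimize the second variation and would also solve the Jacobi equation. This contradicts unique continuation, because $f$ vanishes on an open set. $\square$

## 6. Proof of Theorem 2

Now $h=1/\sqrt2$ and all edges have length 2. We compare the force that the film transmits across the mirror planes with the force that the frame can supply.

Let $\nu$ be the outer conormal along the frame. For smooth vector fields $Z$,
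$$\int_\Sigma\operatorname{div}_\Sigma Z=\int_{\rm frame}Z\cdot\nu.\tag{11}$$
For $Z$ vanishing near the vertices, this follows from Plateau's laws. Radial fields centred at a vertex are tangent to the edges there. So the usual monotonicity formula bounds the area in a ball of radius $r$ about a vertex by $O(r^2)$. A cutoff now gives (11) for all $Z$.

**Structure on the mirror planes.** At a smooth point on a mirror plane, the sheet either lies locally in the plane or crosses it orthogonally. A triple curve likewise either lies locally in the plane or crosses it orthogonally. If it lies in the plane, so does one of its sheets, and the other two make an angle of $60^\circ$ with the plane. By symmetry, the sheet along each short edge lies in the mirror plane containing that edge.

Call a sheet contained in a mirror plane *flat*. Let $\mu$ be the union of the arcs along which sheets cross a mirror plane orthogonally. Let $\gamma$ be the union of the triple curves contained in the mirror planes. No triple curve lies in both planes. We may ignore T-points and orthogonal crossings of triple curves in the counts below, since they form a countable set.

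**Upper bound.** Apply (11) to
$$Z=\chi(y/\varepsilon)e_y+\chi(z/\varepsilon)e_z,$$
where $\chi$ is smooth, odd, nondecreasing, and equal to 1 on $[1,\infty)$. The short edges contribute nothing.

Let $\varepsilon\to0$ and use the coarea formula and Fatou's lemma. If $L$ is the long edge in $y,z\ge0$, we obtain the following bound on lengths:
$$|\mu|+\frac{\sqrt3}2|\gamma|\le2\int_L(\nu_y+\nu_z)\le4\sqrt2.\tag{12}$$

**Lower bound.** Let $k(x)$ and $g(x)$ count the points of $\mu$ and $\gamma$ with first coordinate $x$. We claim that
$$k(x)+\tfrac12g(x)\ge2\quad\text{for a.e. }x\in(-h,h).\tag{13}$$

The boundary of the square $\{x\}\times[0,2]^2$ links the quadrilateral once. So $\Sigma$ meets the cross $yz=0$ in this slice. If the slice contains a point of $\mu$ off the $x$-axis, then symmetry gives $k\ge2$.

Otherwise, for generic $x$, the intersection with the cross consists of segments of flat sheets with endpoints in $\gamma$. Here we use that a smooth point on the axis belongs to a flat sheet. If one of the segments contains the centre of the cross, then $k\ge1$ and $g\ge2$. If none does, symmetry gives $g\ge4$. This proves (13).

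For a.e. $y_0\in(-1,1)$, the line $\{y=y_0,\ z=0\}$ starts from the short edge in a flat sheet and leaves that sheet through $\gamma$. The same holds in the other mirror plane. Hence $\int_\gamma(|dy|+|dz|)\ge4$.

On each arc of $\gamma$, one of $dy$ and $dz$ vanishes. By Cauchy–Schwarz,
$$\frac{\sqrt3}2\,ds\ge\frac12|dx|+\frac1{\sqrt2}\big(|dy|+|dz|\big)\quad\text{on }\gamma.\tag{14}$$
Combining these facts gives
$$|\mu|+\frac{\sqrt3}2|\gamma|\ge\int_{-h}^h\Big(k+\frac g2\Big)dx+\frac4{\sqrt2}\ge4h+2\sqrt2=4\sqrt2.$$

**Equality.** Equality must therefore hold in (12) and (14). By (14), the curves of $\gamma$ are straight, and we have seen that $\gamma\neq\emptyset$. A triple curve can end only at a vertex or at a T-point. No segment through the interior joins two vertices. So $\Sigma$ has a T-point $p$.

By (12), $\nu=(0,1,1)/\sqrt2$ along $L$. Thus $\nu$ agrees with the conormal of the cone on all six edges.

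We finish with an exterior-cone argument, as in the density estimates of [GY]. Let $\mathbf T$ be the infinite cone over the frame. Then $\Sigma\cup(\mathbf T\setminus W_h)$ is a stationary varifold in $\mathbb R^3$. Its density at $p$ equals its density at infinity. By the monotonicity formula it is a cone with vertex $p$. It coincides with $\mathbf T$ outside $W_h$, so it equals $\mathbf T$. $\square$

## 7. Proof of Theorem 3

The problem in [BPP] uses a triple cover of the complement of the frame and the two wires $\{x=-sh,\ y=0\}$ and $\{x=sh,\ z=0\}$. A competitor is a $\{0,1\}$-valued BV function on the cover that selects one point in almost every fibre and is prescribed outside a large ball. Its *film* is the projection of its jump set, and one minimizes the area of the film. Conjecture 7.3 asserts that the minimizers avoid the wires when $s=(2-\sqrt3)/100$ and $h>16$.

Put $t=x/h$ and $\tau=2-\sqrt3$. The section of $W_h$ at $t$ is a rectangle with sides $1\pm t$. We quote two facts.

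**(a)** [BPP, §5.1]. For a.e. $t\in(-1,1)$, the section of any film has length at least
$$\ell(t)=\begin{cases}2-2|t|,&|t|<s,\\2+2|t|,&s<|t|<\tau,\\1+\sqrt3-(\sqrt3-1)|t|,&\tau<|t|<1.\end{cases}$$

**(b)** [BPP, Theorem 6.3, with the conelike part made of Steiner trees]. There is a film whose section is the two longer sides of the rectangle for $0<|t|<\tau$, and the shortest Steiner tree of its vertices for $\tau<|t|<1$. The rest of this film lies in the three rectangles $t=0,\pm\tau$.

The cover is trivial over the convex set $\operatorname{int}W_h\cap\{|t|<s\}$. On this set, the competitor in (b) selects one sheet for $t<0$ and another for $t>0$. Exchange these two choices on $|t|<s-1/h$. This replaces the longer sides by the shorter ones on that interval and adds two rectangles.

Apart from five vertical walls, the new film consists of planar pieces whose normals satisfy $n_x=O(1/h)$. So every minimizing film $S_h$ satisfies
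$$\mathcal H^2(S_h)\le h\int_{-1}^1\ell\,dt+C,$$
with $C$ independent of $h$.

Let $\sigma_h$ be the push-forward under $t$ of the measure $h^{-1}\mathcal H^2|_{S_h}$. By (a) and the coarea formula,
$$\sigma_h\to\ell\,dt\ \text{ in total variation},\qquad
\int_{S_h}n_x^2\le2\int_{S_h}\Big(1-\sqrt{1-n_x^2}\Big)\le2C.\tag{15}$$

Suppose that $\overline{S_h}$ misses the wires along a sequence $h\to\infty$. A vector field tangent to the frame can then be cut off near the wires without changing it on $S_h$, and its flow lifts to the cover. An inward radial flow shows that, up to a null set, $S_h$ is compactly contained in the large ball. Hence $S_h$ is stationary under all such fields.

Fix a smooth odd function $\psi$ equal to $\frac12$ on $[\frac14,\infty)$. For $\varphi\in C_c^\infty(0,\tau)$, the field
$$Z=\varphi(t)\,\big(h,\psi(y),-\psi(z)\big)$$
is tangent to the frame, and
$$\operatorname{div}_{S_h}Z=\varphi'(t)(1-n_x^2)+O\big(|\varphi(t)|+|\varphi'(t)|/h\big).$$
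Integrate over $S_h$, divide by $h$, and let $h\to\infty$. By (15),
$$\Big|\int\varphi'\ell\,dt\Big|\le C'\int|\varphi|\,dt,$$
with $C'$ independent of $\varphi$. Thus $\ell$ agrees a.e. with a Lipschitz function on $(0,\tau)$. But $\ell$ jumps by $4s$ at $t=s$, a contradiction. $\square$
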